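\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\piinv}{\pi^{-1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of the Class Degree Bound\\ for Relative Maximal Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a factor code from a one-dimensional shift of finite type onto a
sofic shift $Y$, and let $\nu$ be an ergodic measure on $Y$. Allahbakhshi and
Quas proved that the number of ergodic measures of relative maximal entropy
over $\nu$ is at most the number of transition classes over a $\nu$-typical
point, and that the latter number is the class degree of $\pi$ when $\nu$ is
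fully supported. We give a short proof of both statements from textbook entropy
theory. The main ingredient is a single entropy comparison. It shows that a
measure of relative maximal entropy, ergodic or not, is on almost every fibre a
Markov chain in which paths with the same endpoints are equally likely.
\end{abstract}

\section{Introduction}

By the work of Shannon and Parry \cite{shannon,parry}, entropy has exactly one
maximizer on an irreducible shift of finite type, and that maximizer is a Markov
chain. The relative problem starts from a factor code $\pi:X\to Y$ on a shift of
finite type and an ergodic measure $\nu$ on $Y$, and maximizes entropy over the
invariant measures that project to $\nu$. Its solutions, the measures of
relative maximal entropy, arise in the study of hidden Markov chains,
compensation functions and Hausdorff dimension; see the survey \cite{bp}.

Uniqueness can fail in the relative problem. Petersen, Quas and Shin \cite{pqs}
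showed that there are nevertheless only finitely many ergodic solutions: for a
1-block code on a 1-step shift, their number is at most the number of preimages
of any symbol of positive $\nu$-measure. Allahbakhshi and Quas \cite{aq}
sharpened this to a bound that does not depend on the presentation. They divided
each fibre $\piinv(y)$ into \textsf{transition classes} and defined the
\textsf{class degree} $c_\pi$ as the least number of classes in a fibre. Their
theorem says that the number of classes has a $\nu$-almost sure value
$|\C(\nu)|$, that there are at most $|\C(\nu)|$ ergodic measures of relative
maximal entropy over $\nu$, and that $|\C(\nu)|=c_\pi$ if $\nu$ is fully
supported. We prove all three assertions, with no irreducibility assumption on
$X$ (Corollary~\ref{cor:typical} and Theorems~\ref{thm:final}
and~\ref{thm:bound}).

The proof in \cite{aq} has three substantial parts. The first is the relative
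orthogonality theorem of \cite{pqs}, which is proved by interleaving two
processes at random and analysing conditional expectations in their relatively
independent joining. The second is a relative form of the uniform conditional
distribution property of Lanford and Ruelle \cite{lr} and Burton and Steif
\cite{bs}. The third is a four-stage construction of minimal transition blocks.
Allahbakhshi, Antonioli and Yoo \cite{aay} gave another proof of the bound,
which also covers relative equilibrium states. It relies on the theory of
transition blocks and adds quantitative entropy estimates for a random splicing.
Later work on transition classes and relative equilibrium states includes
\cite{ahj,ahq}.

The argument below uses no joinings and no transition blocks, and it assumes no
result from these papers. One chain of inequalities gives both the Markov
property and uniformity on fibres (Theorem~\ref{thm:markov}). The key point is
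that this chain does not require ergodicity, so that it applies to the
\emph{average} of two ergodic solutions. Under the average, the remote past and
the remote future each reveal which of the two measures a point came from. By
the Markov property the present symbol must reveal it too, so over a typical $y$
the two measures never use the same symbol at the same time. On the other hand,
if their typical points were in one class, a detour from one point to the other
and back would have positive probability by uniformity, and would produce such a
common symbol. This gives the bound. Its identification with $c_\pi$ needs only
a compactness argument (Lemma~\ref{lem:omega}).

Several of these ideas have earlier sources. Comparing a measure with its Markov
approximation goes back to Parry \cite{parry}. The relative Markov property of
\emph{ergodic} solutions appears in \cite[Section~2]{pqs}, where it is extracted
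from the proof of orthogonality; we reverse that order of deduction.
Uniformizing inside blocks is the method of \cite{bs,aq}, and a far more general
relative Lanford--Ruelle theorem is proved in \cite{bgmt}. Using uniformity to
pass from a common class to a common symbol is the strategy of \cite{aq}, and
telling two ergodic measures apart by their long blocks is also used in
\cite{aay}. Limit arguments like that of Lemma~\ref{lem:omega} are familiar from
the theory of finite-to-one codes \cite[Section~9.1]{lm}. What we add is the
joint proof of the two properties, its application to the average, and the
direct treatment of transition classes. The finitary description of $c_\pi$ and
its comparison with the degree are separate results of \cite{aq}, which we
neither use nor reprove.

\section{Background}

We follow \cite{lm} for symbolic dynamics and \cite{walters} for entropy. Shift
spaces are two-sided with finite alphabets, $T$ is the shift map, and measures
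are Borel probability measures. A \textsf{factor triple} $(X,Y,\pi)$ consists of
a shift of finite type $X$ and a factor code $\pi$ from $X$ onto $Y$. For an
invariant measure $\nu$ on $Y$, let $\piinv\{\nu\}$ be the set of invariant
measures $\mu$ on $X$ with $\pi\mu=\nu$. A \textsf{measure of relative maximal
entropy} over $\nu$ is a member of $\piinv\{\nu\}$ with the largest possible
entropy. It need not be ergodic. Since entropy is affine
\cite[Theorem~8.1]{walters}, the average of two such measures is again one.

The quantities in the main theorem are unchanged by conjugacy (for transition
classes, see Section~\ref{sec:class}). After passing to a higher block
presentation of $X$, we therefore assume throughout that $X$ is 1-step and $\pi$
is 1-block. A \textsf{path over $y$ on $[m,n]$} is an $X$-block
$w=w_m\dots w_n$ that maps to $y_{[m,n]}$, and $[w]$ denotes the cylinder
$\{x\in X\colon x_{[m,n]}=w\}$. Because $X$ is 1-step, paths over $y$ on
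$[l,m]$ and $[m,n]$ that agree at time $m$ join to form a path over $y$, and a
bi-infinite chain of paths joined in this way is a point of $\piinv(y)$.

A measure $\rho$ on $X$ with $\pi\rho=\nu$ has an essentially unique
disintegration $\rho=\int\rho_y\,d\nu(y)$ with $\rho_y(\piinv(y))=1$. If $\rho$
is invariant, uniqueness gives $T\rho_y=\rho_{Ty}$ for all $y$ in an invariant
set of full measure. We treat the coordinates $x_i$ and the image $y=\pi(x)$ as
random variables on $X$. For $I,S\subseteq\Z$ with $I$ finite,
\[
H_\rho(x_I\mid x_S,y)=\int H_{\rho_y}(x_I\mid x_S)\,d\nu(y).
\]
Recall that enlarging the conditioning cannot increase entropy, and leaves it
unchanged exactly when the added information is conditionally independent of the
variable. We also need the following case of Pinsker's formula
\cite[Theorem~6.3]{parrybook}, whose proof we recall.

\begin{lem}\label{lem:pinsker}
Let $\nu$ be an invariant measure on $Y$, let $n\geq1$, and let $\rho$ be a
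$T^n$-invariant measure on $X$ with $\pi\rho=\nu$. Then
\[
h_\rho(T^n)=n\,h_\nu(T)+H_\rho\big(x_{[1,n]}\mid x_{(-\infty,0]},y\big).
\]
\end{lem}

\begin{proof}
The chain rule and $T^n$-invariance give
\[
H_\rho(x_{[1,Nn]})=H_\nu(y_{[1,Nn]})+\sum_{j=0}^{N-1}
H_\rho\big(x_{[1,n]}\mid x_{(-jn,0]},\,y_{(-jn,(N-j)n]}\big).
\]
The summands are uniformly bounded. By continuity of conditional entropy along
increasing $\sigma$-algebras \cite[Theorem~4.7]{walters}, they tend to
$H_\rho(x_{[1,n]}\mid x_{(-\infty,0]},y)$ as $\min(j,N-j)\to\infty$. Divide by
$N$ and let $N\to\infty$.
\end{proof}

\section{Markov Property and Uniformity on Fibres}

For ergodic $\mu$, part (a) of the next theorem is the relative Markov property
of \cite{pqs}. Part (b) is a form of the uniform conditional distribution
property of \cite{aq}. We obtain them as the equality cases of two consecutive
inequalities.

\begin{thm}\label{thm:markov}
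Let $\nu$ be an invariant measure on $Y$ and let $\mu$ be a measure of relative
maximal entropy over $\nu$, not necessarily ergodic. For $\nu$-almost every $y$
the following hold.
\begin{enumerate}[(a)]
\item For each $m\in\Z$, the past $x_{(-\infty,m)}$ and the future
$x_{(m,\infty)}$ are conditionally independent given $x_m$ under $\mu_y$.
\item If $w$ and $w'$ are paths over $y$ on the same interval, with the same
first symbol and the same last symbol, then $\mu_y[w]=\mu_y[w']$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $n\geq1$. Define a measure $\gamma_y$ on $\piinv(y)$ by choosing a random
point in two steps.
\begin{enumerate}[1.]
\item Choose $(x_{jn})_{j\in\Z}$ according to the (time-inhomogeneous) Markov
chain in which each pair $(x_{jn},x_{(j+1)n})$ has the same law as under
$\mu_y$. This chain exists because neighbouring pair laws have the same marginal
at their common coordinate.
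\item Independently for each $j$, choose $x_{[jn,(j+1)n]}$ uniformly among the
paths over $y$ with the endpoints already chosen. Almost surely such a path
exists, since the pair of endpoints has positive $\mu_y$-probability.
\end{enumerate}
The $\gamma_y$-measure of a cylinder is a Borel function of finitely many
symbols of $y$ and the $\mu_y$-measures of finitely many cylinders, so we can
form $\gamma=\int\gamma_y\,d\nu(y)$. From $T^n\mu_y=\mu_{T^ny}$ we get
$T^n\gamma_y=\gamma_{T^ny}$. Thus $\gamma$ is $T^n$-invariant and
$\pi\gamma=\nu$. The measure $\bar\gamma=\frac1n\sum_{i=0}^{n-1}T^i\gamma$ then
lies in $\piinv\{\nu\}$. Each $T^i\gamma$ has the same $T^n$-entropy as
$\gamma$, so affinity of entropy and maximality of $\mu$ give
\[
h_\gamma(T^n)=h_{\bar\gamma}(T^n)=n\,h_{\bar\gamma}(T)\leq n\,h_\mu(T)
=h_\mu(T^n).
\]

We now compare in the other direction, using Lemma~\ref{lem:pinsker} in the
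first and last lines:
\begin{align}
h_\mu(T^n)-n\,h_\nu(T)
&=H_\mu\big(x_{[1,n]}\mid x_{(-\infty,0]},y\big)\notag\\
&\leq H_\mu\big(x_{[1,n]}\mid x_0,y\big)\label{eq:forget}\\
&\leq H_\gamma\big(x_{[1,n]}\mid x_0,y\big)\label{eq:uniform}\\
&=H_\gamma\big(x_{[1,n]}\mid x_{(-\infty,0]},y\big)\label{eq:cut}\\
&=h_\gamma(T^n)-n\,h_\nu(T).\notag
\end{align}
Inequality \eqref{eq:forget} discards conditioning. For \eqref{eq:uniform},
write
\[
H(x_{[1,n]}\mid x_0)=H(x_n\mid x_0)+H(x_{[0,n]}\mid x_0,x_n)
\]
for each of $\mu_y$ and $\gamma_y$. The pair $(x_0,x_n)$ has the same law under
both. Given this pair, $\gamma_y$ is uniform on the paths over $y$ with those
endpoints, and the uniform law is the unique maximizer of entropy on a finite
set. Finally, \eqref{eq:cut} holds because, by construction, $x_{[1,n]}$ and
$x_{(-\infty,0]}$ are conditionally independent given $x_0$ under $\gamma_y$.

Since $h_\gamma(T^n)\leq h_\mu(T^n)$, both \eqref{eq:forget} and
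\eqref{eq:uniform} are equalities. The first equality says that, for almost
every $y$, the block $x_{[1,n]}$ is conditionally independent of
$x_{(-\infty,0]}$ given $x_0$ under $\mu_y$. As $n$ is arbitrary, this is (a)
for $m=0$. The second says that, for almost every $y$, the $\mu_y$-law of
$x_{[0,n]}$ given any pair of endpoints of positive probability is uniform. This
is (b) on $[0,n]$, because paths whose pair of endpoints has probability zero
all have measure zero. The relation $T\mu_y=\mu_{Ty}$ and the invariance of
$\nu$ carry these countably many statements to all other times.
\end{proof}

\section{Transition Classes and Class Degree}\label{sec:class}

The following notions are due to Allahbakhshi and Quas \cite{aq}.

\begin{defn}
Let $u,v\in\piinv(y)$. Write $u\to v$ if, for every $m\in\Z$, some point of
$\piinv(y)$ agrees with $u$ on $(-\infty,m]$ and with $v$ at all sufficiently
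large coordinates. Write $u\sim v$ if $u\to v$ and $v\to u$. The classes of
$\sim$ are the \textsf{transition classes} over $y$, and $\C(y)$ is the set of
them. The \textsf{class degree} of $\pi$ is $c_\pi=\min_{y\in Y}|\C(y)|$.
\end{defn}

This definition makes sense for any factor triple. A conjugacy and its inverse
are sliding block codes, so they preserve the relation $\to$. Hence $|\C(y)|$
and $c_\pi$ are invariant under recoding.

For $m<n$, call a path $w$ over $y$ on $[m,n]$ a \textsf{bridge from $u$ to $v$}
if $w_m=u_m$ and $w_n=v_n$. Then $u\to v$ if and only if a bridge from $u$ to
$v$ starts at every time $m$. Since a bridge can be extended backwards along
$u$, it is enough that bridges start at arbitrarily large times. Joining bridges
shows that $\to$ is transitive, so $\sim$ is an equivalence relation.

Two points of a fibre that agree at infinitely many positive coordinates are
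equivalent. By the pigeonhole principle, $|\C(y)|$ is therefore at most the
number of preimages of any symbol that occurs infinitely often in
$y_{[0,\infty)}$. In particular it is finite.

Let $\omega(y)$ be the set of limit points of $T^ty$ as $t\to+\infty$.

\begin{lem}\label{lem:omega}
If $z\in\omega(y)$, then $|\C(y)|\leq|\C(z)|$.
\end{lem}

\begin{proof}
Let $u^1,\dots,u^k$ represent the distinct classes over $y$. By compactness
there are times $t_r\to\infty$ such that $T^{t_r}y\to z$ and each $T^{t_r}u^i$
converges to a point $v^i\in\piinv(z)$. Suppose that $v^i\to v^j$, and take a
bridge $w$ from $v^i$ to $v^j$ on some interval $[0,n]$. For large $r$, the
points $T^{t_r}y$, $T^{t_r}u^i$, $T^{t_r}u^j$ agree on $[0,n]$ with $z$, $v^i$,
$v^j$ respectively. So $w$, placed on $[t_r,t_r+n]$, is a bridge from $u^i$ to
$u^j$. These bridges start at arbitrarily large times, which gives $u^i\to u^j$.
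Consequently $v^i\sim v^j$ forces $u^i\sim u^j$, and $v^1,\dots,v^k$ lie in
distinct classes over $z$.
\end{proof}

\begin{cor}\label{cor:typical}
Let $\nu$ be an ergodic measure on $Y$. For $\nu$-almost every $y$, the number
$|\C(y)|$ equals
\[
|\C(\nu)|:=\min_{z\in\supp\nu}|\C(z)|.
\]
In particular, $|\C(\nu)|=c_\pi$ if $\nu$ is fully supported.
\end{cor}

\begin{proof}
Almost every $y$ lies in $\supp\nu$, so that $|\C(y)|\geq|\C(\nu)|$. By the
ergodic theorem, the forward orbit of almost every $y$ visits every cylinder of
positive measure infinitely often. Then $\supp\nu\subseteq\omega(y)$, and
Lemma~\ref{lem:omega} gives $|\C(y)|\leq|\C(\nu)|$.
\end{proof}

Lemma~\ref{lem:omega} also shows that every right transitive point $y$ has
exactly $c_\pi$ classes over it, since then $\omega(y)=Y$.

\section{Counting the ergodic measures of relative maximal entropy}

We can now prove the theorem of Allahbakhshi and Quas. We state it first for
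fully supported measures; the general case is Theorem~\ref{thm:bound}.

\begin{thm}\label{thm:final}
For any factor triple $(X,Y,\pi)$, at most $c_\pi$ ergodic measures have
relative maximal entropy over a given fully supported ergodic measure on $Y$.
\end{thm}

In the next two statements, $\nu$ is an ergodic measure on $Y$, and $\mu$ and
$\mu'$ are distinct ergodic measures of relative maximal entropy over $\nu$. The
first is the orthogonality theorem of \cite{pqs}, written in terms of
conditional measures.

\begin{lem}\label{lem:symbols}
For $\nu$-almost every $y$, every $m\in\Z$ and every symbol $a$ of $X$,
\[
\mu_y(x_m=a)\,\mu'_y(x_m=a)=0.
\]
\end{lem}

\begin{proof}
Choose a cylinder $B$ with $\mu(B)\neq\mu'(B)$, and put
\begin{align*}
P&=\Big\{x\in X\colon
\lim_{N\to\infty}\tfrac1N\textstyle\sum_{i=1}^N\mathbf 1_B(T^{-i}x)=\mu(B)\Big\},\\
F&=\Big\{x\in X\colon
\lim_{N\to\infty}\tfrac1N\textstyle\sum_{i=1}^N\mathbf 1_B(T^{i}x)=\mu'(B)\Big\}.
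\end{align*}
Finitely many terms do not affect these limits. So for every $m$, the event $P$
is determined by $x_{(-\infty,m)}$ and the event $F$ by $x_{(m,\infty)}$. By the
ergodic theorem, for almost every $y$,
\[
\mu_y(P)=\mu'_y(F)=1,\qquad \mu_y(F)=\mu'_y(P)=0.
\]
The average $\lambda=\frac12(\mu+\mu')$ has relative maximal entropy over $\nu$,
and $\lambda_y=\frac12(\mu_y+\mu'_y)$. Note that $\lambda_y(P\cap F)=0$. With
$E=\{x_m=a\}$, Theorem~\ref{thm:markov}(a) applied to $\lambda$ gives
\[
\tfrac14\,\mu_y(E)\,\mu'_y(E)
=\lambda_y(P\cap E)\,\lambda_y(F\cap E)
=\lambda_y(P\cap F\cap E)\,\lambda_y(E)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:classes}
For $\nu$-almost every $y$, no transition class over $y$ meets both $\supp\mu_y$
and $\supp\mu'_y$.
\end{thm}

\begin{proof}
Take $y$ for which Lemma~\ref{lem:symbols} holds and Theorem~\ref{thm:markov}(b)
holds for $\mu$. Suppose that $u\in\supp\mu_y$, $v\in\supp\mu'_y$ and $u\sim v$.
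There is a bridge from $u$ to $v$ on some interval $[0,m]$, and then a bridge
from $v$ to $u$ on some interval $[m,n]$. Together they form a path $w$ over $y$
on $[0,n]$ with
\[
w_0=u_0,\qquad w_m=v_m,\qquad w_n=u_n.
\]
The paths $w$ and $u_{[0,n]}$ have the same endpoints, and $u\in\supp\mu_y$, so
\[
\mu_y(x_m=v_m)\geq\mu_y[w]=\mu_y\big[u_{[0,n]}\big]>0.
\]
Also $\mu'_y(x_m=v_m)>0$, because $v\in\supp\mu'_y$. This contradicts
Lemma~\ref{lem:symbols}.
\end{proof}

\begin{thm}\label{thm:bound}
For any factor triple $(X,Y,\pi)$ and any ergodic measure $\nu$ on $Y$, at most
$|\C(\nu)|$ ergodic measures have relative maximal entropy over $\nu$.
\end{thm}

\begin{proof}
Let $\mu^1,\dots,\mu^k$ be distinct such measures. Choose $y$ with
$|\C(y)|=|\C(\nu)|$ for which Theorem~\ref{thm:classes} holds for every pair of
them. The supports of $\mu^1_y,\dots,\mu^k_y$ are nonempty subsets of
$\piinv(y)$, and no class meets two of them. Hence $k\leq|\C(y)|=|\C(\nu)|$.
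\end{proof}

Theorem~\ref{thm:final} follows from Theorem~\ref{thm:bound} and
Corollary~\ref{cor:typical}. The bound of \cite{pqs} follows as well: a symbol
of positive $\nu$-measure occurs infinitely often in $y_{[0,\infty)}$ for almost
every $y$, so it has at least $|\C(\nu)|$ preimages.

\section{Open Questions}

Allahbakhshi and Quas conjectured that the same bound holds for ergodic
maximizers of $h_\mu(T)+\int f\,d\mu$ in $\piinv\{\nu\}$ when $f$ is in the
Bowen class, and this was proved in \cite{aay}. Our argument does not give that
extension. It depends on exact equality in \eqref{eq:forget} and
\eqref{eq:uniform}, whereas for a potential of unbounded range, cutting at the
times $jn$ introduces a bounded error in each block.

\begin{question}
Can the bound of \cite{aay} also be deduced from a property shared by all
relative equilibrium states, applied to the average of two ergodic ones?
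\end{question}

\end{document}
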